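\documentclass[reqno, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb, amsthm, mathtools}
\usepackage[colorlinks, allcolors = blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{A Short Classification of Rational Quartic Symmetroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14M12, 14J26}
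\keywords{Symmetroids, rational surfaces, webs of quadrics}

\begin{document}

\begin{abstract}
    We give a short proof of Hels{\o}'s classification of rational quartic symmetroids, including the number of nodes and the dimension for each of the five families. The proof does not use Noether's list of rational quartic surfaces.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $A_0, \ldots, A_3$ be complex symmetric $(4 \times 4)$-matrices and put
\begin{align*}
    A(x) \coloneqq A_0x_0 + A_1x_1 + A_2x_2 + A_3x_3,
    \qquad
    F \coloneqq \det A(x).
\end{align*}
If $F \neq 0$, the surface $S \coloneqq \V(F) \subset \PP^3$ is a \emph{quartic symmetroid}. The \emph{rank} of a point $p \in \PP^3$ is the rank of $A(p)$.

A \emph{node} is a singularity of type $\mathrm{A}_1$. Following \cite{Hel20}, an isolated singular point is a \emph{tacnode} if, when it is placed at $[1:0:0:0]$, we have
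\begin{align}
    \label{eq:tacnode}
    F = h^2x_0^2 + F_3x_0 + F_4
    \qquad \text{with } h \neq 0 \text{ and } h \mid F_3,
\end{align}
where $h$, $F_3$, $F_4$ are forms in $x_1, x_2, x_3$. This condition does not depend on the choice of coordinates.

The study of quartic symmetroids goes back to Cayley \cite{Cay69}; see also \cite[Chapter~IX]{Jes16}. The general one has ten nodes and is birational to a K3-surface. Symmetroids with rational double points were investigated by Piontkowski \cite{Pio06}. The rational symmetroids were classified by Hels{\o} \cite{Hel20}, and Hels{\o} and Ranestad applied the classification to spectrahedra \cite{HR21}. We give a new proof of it:

\begin{theorem}[{\cite[Theorem~1.1]{Hel20}}]
    \label{thm:main}
    Every irreducible, rational quartic symmetroid in $\PP^3$ has a singular line whose general point has rank $3$ or $2$, a smooth conic section of singular points, a triple point or a tacnode.

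    The irreducible symmetroids with precisely one of these singular loci form five irreducible families. Outside that locus, the singularities of a general member are nodes of rank $2$. Their number and the dimension of the family are as follows:
    \begin{center}
        \upshape
        \begin{tabular}{clcc}
                & Singular locus          & Nodes & Dimension \\ \hline
            (1) & line of rank-$3$-points & $4$   & $21$ \\
            (2) & line of rank-$2$-points & $6$   & $19$ \\
            (3) & smooth conic section    & $4$   & $17$ \\
            (4) & triple point            & $6$   & $21$ \\
            (5) & tacnode                 & $6$   & $20$
        \end{tabular}
    \end{center}
\end{theorem}

\noindent
The proof in \cite{Hel20} starts from Noether's classification of rational quartic surfaces \cite{Noe89}. It excludes two of Noether's types by studying ramification sextics, describes the tacnodal type through a case analysis of pencils of cones, and relies on \cite{Jes16} for triple points. Here, the possible isolated singularities are all read off from one expansion of $F$, in Lemma~\ref{lem:base-point}. The five families then have normal forms of a common shape, so one transversality argument and one dimension formula serve for all of them.

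\begin{remark}
    Several ingredients are known. The link between singular points and base points is in \cite[Lemma~1.1]{Wal81}. The local study of a symmetroid by corank is the method of \cite{Pio06}, with which Proposition~\ref{prop:isolated} overlaps. The descriptions of the general webs are essentially in \cite{Hel20}, as are the count $10 - 3 \cdot 2$ in case~(1) and the dimension counts in cases (1) and~(5). Our node counts in cases (2) and (3) are coordinate versions of those given there. That the general members of the families are rational is classical \cite{Jes16, Noe89}; this is not part of the theorem and is not used.
\end{remark}

\section{Webs of Quadrics}

\noindent
Write $q(x) \coloneqq y^TA(x)y = x_0q_0 + \cdots + x_3q_3$, where the $q_i$ are quadratic forms in $y_0, \ldots, y_3$. A \emph{base point} is a common zero of the $q_i$. The singular locus of the quadric $q(p)$ is $K_p \coloneqq \PP(\ker A(p))$. When the $q_i$ are independent, we identify $\PP^3$ with the \emph{web} $W$ that they span in the $\PP^9$ of all quadrics.

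Let $p \coloneqq [1:0:0:0]$ have rank $r$, and choose the $y_i$ so that $A_0 = \diag(I_r, 0)$. In the chart $x_0 = 1$, we have
\begin{align}
    \label{eq:schur}
    A =
    \begin{bmatrix}
        I_r + P & B \\
        B^T     & R
    \end{bmatrix},
    \qquad
    \Sigma \coloneqq R - B^T(I_r + P)^{-1}B = R - B^TB + \cdots,
\end{align}
where $P$, $B$, $R$ are linear in $x_1, x_2, x_3$ and the omitted terms have order at least~$3$. Near $p$, we have $\rank A = r + \rank \Sigma$, and $F$ is a unit times $\det \Sigma$. So $S$ has multiplicity at least $4 - r$ at $p$, with equality if and only if $\det R \neq 0$, in which case $\det R$ defines the tangent cone. The matrix $R$ represents the restriction of $q(x)$ to~$K_p$. This has two consequences:
\begin{enumerate}
    \item[(R3)]
    If $r = 3$, then $p$ is singular if and only if the point $K_p$ is a base point.

    \item[(R2)]
    If $r = 2$ and the line $K_p$ contains no base point, then the quadratic form $\det R$ has rank at least $2$. Indeed, a linear system of binary quadrics without base points is either complete or spanned by two squares.
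\end{enumerate}

The quadrics of rank at most $2$ form a sixfold $X \subset \PP^9$. It is doubly covered by $\PP^3 \times \PP^3$, so its degree is $\frac12\binom63 = 10$. If $W \cap X$ is finite, the intersection multiplicities $\mu(p)$ of $W$ and $X$ therefore satisfy
\begin{align}
    \label{eq:ten}
    \sum_{p \in W \cap X} \mu(p) = 10.
\end{align}
At a rank-$2$-point, $X$ is smooth and $W \cap X$ is defined by the three entries of $\Sigma$. If their initial forms have no common zero in $\PP^2$, then $\mu(p)$ is the product of their orders. In particular, $\mu(p) = 1$ at a node of rank $2$.

\subsection{Singular points}

The classification rests on the following computation:

\begin{lemma}
    \label{lem:base-point}
    Let $p \coloneqq [1:0:0:0]$ have rank $2$ or $3$, and suppose that $K_p$ contains a base point $b$. Then one of the following holds:
    \begin{enumerate}
        \item[(a)]
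        $p$ lies on a line in $\Sing(S)$ whose quadrics are all singular at $b$;

        \item[(b)]
        $p$ is a node of rank $3$;

        \item[(c)]
        $p$ has rank $2$, and in suitable coordinates there is a linear form $u$ such that
        \begin{gather*}
            F = -x_3^2x_0^2 + F_3x_0 + F_4,
            \qquad
            F_3 \equiv -u\big(x_1^2 + x_2^2\big) \bmod x_3,
            \\
            R = \begin{bmatrix} u & x_3 \\ x_3 & 0 \end{bmatrix}.
        \end{gather*}
    \end{enumerate}
\end{lemma}

\begin{proof}
    Take $b = [0:0:0:1]$ and $A_0 = \diag(I_r, 0)$. Then
    \begin{align}
        \label{eq:bordered}
        A = \begin{bmatrix} M & l \\ l^T & 0 \end{bmatrix},
        \qquad
        F = -l^T \adj(M)\, l,
    \end{align}
    where the entries $l_1, l_2, l_3$ of $l$ are linear forms vanishing at $p$. If they are dependent, they vanish on a line through $p$. Since $F \in (l_1, l_2, l_3)^2$, this gives (a).

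    Otherwise we take $x_i = l_i$ for $i = 1, 2, 3$. The coefficient of $x_0^2$ in $F$ is $-l^T \adj(M(p))\, l$. For $r = 3$ this is $-(x_1^2 + x_2^2 + x_3^2)$, which gives (b). For $r = 2$ it is $-x_3^2$. Let $u$ be the last diagonal entry of $M$. The coefficient of $x_0$ in the upper left $(2 \times 2)$-block of $\adj(M)$ is then $uI_2$, which gives (c).
\end{proof}

\noindent
We recall two standard criteria \cite[Section~I.2.4]{GLS07}. Let $f = f_2 + f_3 + \cdots$ define an isolated surface singularity, with $f_d$ homogeneous of degree $d$. If $f_2$ has rank at least $2$, the singularity is of type $\mathrm{A}_n$. If $f_2$ is a non-zero multiple of $x_3^2$ and $f_3(x_1, x_2, 0)$ is neither zero nor a cube, it is of type $\mathrm{D}_n$.

\begin{proposition}
    \label{prop:isolated}
    An isolated singular point $p \in S$ of rank at least $2$ is of type $\mathrm{A}_n$, of type $\mathrm{D}_n$ or a tacnode. It is a tacnode if and only if it has rank $2$ and $K_p$ contains two distinct base points.
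\end{proposition}

\begin{proof}
    If $K_p$ contains no base point, then $p$ is of type $\mathrm{A}_n$ by (R3) and (R2). By Lemma~\ref{lem:base-point}, it remains to consider case (c). If $x_3 \nmid u$, then $u(x_1^2 + x_2^2)$ is neither zero nor a cube modulo $x_3$. Thus $p$ is of type $\mathrm{D}_n$, condition \eqref{eq:tacnode} fails, and $R$ shows that $b$ is the only base point on $K_p$. If $u = cx_3$ with $c \in \C$, then \eqref{eq:tacnode} holds, and the two zeros of $y_2(cy_2 + 2y_3)$ on $K_p$ are base points.
\end{proof}

\subsection{Singular curves}

\begin{lemma}
    \label{lem:curves}
    Let $S$ be irreducible and let $C \subset \Sing(S)$ be an irreducible curve which is not a line. Then $C$ is a smooth conic section or a twisted cubic curve, and all its points are double points of rank $2$.
\end{lemma}

\begin{proof}
    A general plane section of $S$ is an irreducible quartic curve and has at most three singular points, so $\deg C \leqslant 3$. If $C$ were a plane cubic, its plane would lie in~$S$. Suppose that $p \in C$ has multiplicity at least $3$ on $S$. By B\'ezout's theorem, $S$ then contains the lines joining $p$ to the other points of $C$. These sweep out a plane or a quadric cone, which is impossible. Hence all points of $C$ are double and have rank at least $2$.

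    A general point of $C$ is not a node and lies on no singular line. By (R3) and Lemma~\ref{lem:base-point}, it does not have rank $3$. So the rank is at most $2$ on all of $C$.
\end{proof}

\begin{lemma}
    \label{lem:factor}
    Let $x \colon \PP^1 \to \PP^3$ parametrise a smooth curve of degree $d$ whose points all have rank $2$. Then $q(x(t)) = l(t)m(t)$, where $l(t)$ and $m(t)$ are linear in $y$ and homogeneous in $t$ of degrees $d_1 \leqslant d_2$, with $d_1 + d_2 = d$.
\end{lemma}

\begin{proof}
    The ordered pairs of distinct planes form an \'etale double cover of the variety of rank-$2$-quadrics. As $\PP^1$ is simply connected, $t \mapsto [q(x(t))]$ lifts to a morphism $(l, m) \colon \PP^1 \to \PP^3 \times \PP^3$. The degrees add up to $d$ because $\mathcal{O}_{\PP^9}(1)$ pulls back to $\mathcal{O}(1,1)$.
\end{proof}

\subsection{Normal forms}

Each row of Table~\ref{tab:forms} specifies an integer $k$, a set $\Gamma$ of at most two points, and a space $U$ of quadratic forms singular at the points of $\Gamma$. Here $e_2 \coloneqq [0:0:1:0]$ and $e_3 \coloneqq [0:0:0:1]$. Let $V \supset U$ be the space of all quadratic forms vanishing on $\Gamma$. For row $i$, let $\N_i$ be the vector space of matrices $A$ with
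\begin{align*}
    q_0, \ldots, q_{k-1} \in U,
    \qquad
    q_k, \ldots, q_3 \in V,
\end{align*}
and put $\Lambda \coloneqq \V(x_k, \ldots, x_3) \subset \PP^3$. We say that $A$ \emph{has normal form} $\N_i$ if it lies in $\N_i$ after linear changes of the $x$- and $y$-coordinates.

\begin{table}[htbp]
    \centering
    \begin{tabular}{cclccc}
        $i$ & $k$ & $U$ & $\Gamma$ & $\dim U$ & $\dim V$ \\ \hline
        $1$ & $2$ & $\langle y_0, y_1, y_2 \rangle^2$ & $\{e_3\}$ & $6$ & $9$ \\
        $2$ & $2$ & $y_0 \langle y_0, y_1, y_2, y_3 \rangle$ & $\varnothing$ & $4$ & $10$ \\
        $3$ & $3$ & $\langle y_0, y_1 \rangle \langle y_2, y_3 \rangle$ & $\varnothing$ & $4$ & $10$ \\
        $4$ & $1$ & $\langle y_0^2 \rangle$ & $\varnothing$ & $1$ & $10$ \\
        $5$ & $1$ & $\langle y_0, y_1 \rangle^2$ & $\{e_2, e_3\}$ & $3$ & $8$
    \end{tabular}
    \medskip
    \caption{The five normal forms.}
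    \label{tab:forms}
\end{table}

\begin{lemma}
    \label{lem:transverse}
    For a general $A \in \N_i$, every singular point of $S$ outside $\Lambda$ is a node of rank $2$.
\end{lemma}

\begin{proof}
    Let $V^\circ \subset V$ be the open set of forms that are singular at no point of $\Gamma$. At $b \in \Gamma$, the gradients of $q_0, \ldots, q_{k-1}$ vanish. Those of $q_k, \ldots, q_3$ are at most three general vectors in a $3$-dimensional space, so they are independent. Hence $q(x) \in V^\circ$ for all $x \notin \Lambda$.

    Stratify the space of all quadratic forms by rank. By the Schur complement, as in \eqref{eq:schur}, the normal space to the stratum at $q$ is the space of quadratic forms on $\ker q$. If $q \in V^\circ$, then $V$ maps onto this normal space. Indeed, the value of a quadratic form at $b \in \Gamma$ can be made zero by adding a multiple of $lm$, where $l$ and $m$ are linear forms that are non-zero at $b$ and vanish on $\ker q$ and on $\Gamma \setminus \{b\}$, respectively. Thus $V^\circ$ is transverse to all strata.

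    The map $(A, x) \mapsto q(x)$ from $\N_i \times \C^4$ to $V$ is a submersion wherever $(x_k, \ldots, x_3) \neq 0$. By generic smoothness, applied to the projections of the preimages of the strata to $\N_i$, the map $x \mapsto q(x)$ is transverse to all strata outside $\Lambda$ when $A$ is general. This says that the entries of $R$ on and above the diagonal are independent at each $p \in S \setminus \Lambda$. They are linear forms in three variables, so $p$ is either a smooth point of rank $3$ or a node of rank $2$.
\end{proof}

\section{Symmetroids Singular along a Line}

\noindent
We treat the two possible ranks in turn. In both cases, irreducibility comes from the following observation. Suppose that $\Sing(S)$ consists of a line and finitely many points, and that the tangent cone at a general point of the line is a quadric of rank~$2$. Then a general plane section is a quartic curve with one node and no other singularities. It is irreducible by B\'ezout's theorem, and hence so is $S$.

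\begin{proposition}
    \label{prop:line3}
    If $S$ is irreducible and singular along a line whose general point has rank $3$, then $A$ has normal form $\N_1$. A general $A \in \N_1$ defines such a symmetroid, with no triple point and with four nodes outside the line $\Lambda$.
\end{proposition}

\begin{proof}
    Choose a rank-$3$-point on the line that lies on no other singular line. By (R3), Lemma~\ref{lem:base-point} applies, and we must be in case (a). This is the normal form.

    Let $A \in \N_1$ be general. In \eqref{eq:bordered}, the entries of $l$ are general linear forms in $x_2, x_3$, so $S$ is singular along $\Lambda$. The forms $q_0, q_1$ span a general pencil of conics in $y_0, y_1, y_2$. Thus three points of $\Lambda$ have rank $2$ and the others have rank~$3$. At a rank-$3$-point $p \in \Lambda$, the tangent cone is given by the restriction of the non-degenerate ternary form $\adj(M(p))$ to the $2$-dimensional image of $l$. This restriction is never zero, and it has rank $2$ for general $p$. By Lemma~\ref{lem:transverse} and the observation above, $S$ is irreducible.

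    Let $p \in \Lambda$ have rank $2$. After changing $x_0, x_1$ and $y_0, y_1, y_2$, we have $q(p) = q_0 = y_0^2 + y_1^2$. The entries of $\Sigma$ have initial forms $u$, $l_3$ and $-(l_1^2 + l_2^2)$, where $u$ is the coefficient of $y_2^2$ in $q(x)$. The form $u$ involves $x_1$, because the vertex of a singular conic in a general pencil is not a base point of the pencil. The other two forms vanish simultaneously only for $x_2 = x_3 = 0$. Hence $\mu(p) = 2$. Moreover, $p$ is a double point, as $\det R = -l_3^2$. By Lemma~\ref{lem:transverse} and \eqref{eq:ten}, there are $10 - 3 \cdot 2 = 4$ nodes.
\end{proof}

\begin{proposition}
    \label{prop:line2}
    If $S$ is irreducible and contains a line whose points all have rank~$2$, then $A$ has normal form $\N_2$. A general $A \in \N_2$ defines such a symmetroid, with no triple point and with six nodes outside the line $\Lambda$.
\end{proposition}

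\begin{proof}
    In Lemma~\ref{lem:factor} we have $d_1 = 0$, so the quadrics of the line share a plane. This is the normal form.

    For a general $A \in \N_2$, we may take $q_0 = y_0y_1$ and $q_1 = y_0y_2$. On the plane $H \coloneqq \V(y_0)$, the forms $q_2, q_3$ cut out a general pencil of conics. It has four base points and contains three line pairs, and $e_3$ lies on none of the six lines. For $p \in \Lambda$, the line $K_p \subset H$ passes through $e_3$, so no conic of the pencil contains it. The values of $R$ therefore form a $2$-dimensional space, whence $\det R \neq 0$ and $p$ is a double point. For general $p$, the line $K_p$ avoids the base points. By (R2), Lemma~\ref{lem:transverse} and the observation above, $S$ is irreducible.

    A rank-$2$-quadric $q$ in $W \setminus \Lambda$ restricts on $H$ to one of the three line pairs $lm$, with $l, m \in \langle y_1, y_2, y_3 \rangle$. After scaling, $q = (l + sy_0)(m + ty_0)$ for unique $s, t \in \C$. Let $lm + y_0n$ be the member of $\langle q_2, q_3 \rangle$ that restricts to $lm$, and denote the coefficient of $y_j$ by a subscript $j$. Then $q$ lies in the web if and only if
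    \begin{align*}
        st = n_0,
        \qquad
        l_3t + m_3s = n_3.
    \end{align*}
    Here $l_3m_3 \neq 0$, and $n$ is general independently of $l$ and $m$, so there are two solutions. By Lemma~\ref{lem:transverse}, there are $3 \cdot 2 = 6$ nodes.
\end{proof}

\section{Symmetroids Singular along a Conic Section}

\begin{proposition}
    \label{prop:conic}
    If $S$ is irreducible and singular along a smooth conic section $C$, then $A$ has normal form $\N_3$. A general $A \in \N_3$ defines such a symmetroid, with no triple point and with four nodes outside $C$.
\end{proposition}

\begin{proof}
    By Lemmas~\ref{lem:curves} and~\ref{lem:factor}, the quadrics along $C$ factor as $l(t)m(t)$. The plane of $C$ is not contained in $S$, so the net spanned by these quadrics has a smooth member. Hence $d_1 \neq 0$, and $l(t)$ and $m(t)$ move in two pencils of planes. For the same reason, the axes of these pencils have no common point. We may therefore take the pencils to be $\langle y_0, y_1 \rangle$ and $\langle y_2, y_3 \rangle$, which gives the normal form.

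    Let $A \in \N_3$ be general. On $U$, the determinant is the square of a non-degenerate quadratic form, whose non-zero zeros have rank $2$. So $S$ meets the plane $\Lambda$ in a smooth conic section $C$ of rank-$2$-points. Changing coordinates within each pencil, we get $q_3 = y_0y_1 + y_2y_3 + w$ with $w \in U$, while $\langle q_0, q_1, q_2 \rangle$ is the kernel of a general linear form $\lambda$ on $U$. The points of $W \setminus \Lambda$ correspond to the forms $q$ with $q - q_3 \in \ker \lambda$. If such a $q$ factors, restriction to the two axes shows that
    \begin{align*}
        q = (y_0 + ty_i)\big(y_1 + t^{-1}y_j\big),
        \qquad
        \{i, j\} = \{2, 3\},
        \quad
        t \neq 0.
    \end{align*}
    The condition $q - q_3 \in \ker \lambda$ becomes
    \begin{align*}
        \lambda(y_1y_i)\,t^2 - \lambda(w)\,t + \lambda(y_0y_j) = 0.
    \end{align*}
    The discriminant does not vanish identically in $\lambda$, since a product of two independent linear forms is not a square. So there are two non-zero roots for each of the two choices of $(i, j)$. By Lemma~\ref{lem:transverse}, there are four nodes.

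    If $S$ were a union of two surfaces, their intersection would be supported on $C$ and have even degree. Both would then be quadrics, and $S$ would have at most two isolated singular points. Hence $S$ is irreducible. It has no triple point by Lemma~\ref{lem:curves}.
\end{proof}

\section{Symmetroids Singular along a Twisted Cubic Curve}

\begin{proposition}
    \label{prop:cubic}
    No irreducible quartic symmetroid is singular along a twisted cubic curve.
\end{proposition}

\begin{proof}
    Otherwise Lemmas~\ref{lem:curves} and~\ref{lem:factor} apply, with $d_1 \leqslant 1$. The planes $\V(l(t))$ thus contain a fixed line. Since the curve spans $\PP^3$, all the $q_i$ vanish on this line. In suitable coordinates, $A$ has a zero $(2 \times 2)$-block on the diagonal, so $F$ is a square. This is a contradiction.
\end{proof}

\section{Symmetroids with an Isolated Triple Point}

\begin{proposition}
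    \label{prop:triple}
    If $S$ has a triple point which is an isolated singularity, then $A$ has normal form $\N_4$. A general $A \in \N_4$ defines an irreducible symmetroid with a triple point at $\Lambda$ and six nodes.
\end{proposition}

\begin{proof}
    The triple point has rank at most $1$ by Proposition~\ref{prop:isolated}, and a point of rank $0$ has multiplicity $4$. So the rank is $1$, which is the normal form.

    Let $A \in \N_4$ be general and let $p$ be the point $\Lambda$. Then $\det R \neq 0$, so $p$ is a triple point. By Lemma~\ref{lem:transverse}, $\Sing(S)$ is finite, and hence $S$ is irreducible. Near $[y_0^2]$, the three off-diagonal entries of the first row and the six entries of the Schur complement are coordinates on $\PP^9$. In these coordinates, $X$ is the product of $\C^3$ with the affine cone over the Veronese surface. Thus $X$ has multiplicity $4$ at $[y_0^2]$. Since $W$ is a general $3$-space through this point, $\mu(p) = 4$. By \eqref{eq:ten}, there are six nodes.
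\end{proof}

\section{Symmetroids with a Tacnode}

\begin{proposition}
    \label{prop:tacnode}
    If $S$ has a tacnode, then $A$ has normal form $\N_5$. A general $A \in \N_5$ defines an irreducible symmetroid with a tacnode at $\Lambda$ and six nodes.
\end{proposition}

\begin{proof}
    The normal form is given by Proposition~\ref{prop:isolated}.

    Let $A \in \N_5$ be general and let $p$ be the point $\Lambda$. By Lemma~\ref{lem:transverse}, $\Sing(S)$ is finite. Hence $S$ is irreducible, and $p$ is a tacnode by Proposition~\ref{prop:isolated}. With $q_0 = y_0^2 + y_1^2$, we have
    \begin{align*}
        R = \begin{bmatrix} 0 & h \\ h & 0 \end{bmatrix},
        \qquad
        B = \begin{bmatrix} b_1 & c_1 \\ b_2 & c_2 \end{bmatrix},
    \end{align*}
    for general linear forms $h, b_1, b_2, c_1, c_2$ in $x_1, x_2, x_3$. The entries of $\Sigma$ have initial forms $h$, $-(b_1^2 + b_2^2)$ and $-(c_1^2 + c_2^2)$, which have no common zero in $\PP^2$. Thus $\mu(p) = 4$. By \eqref{eq:ten}, there are six nodes.
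\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}

\noindent
Let $S$ be irreducible and rational. If $\Sing(S)$ contains a curve, then it contains a line or a smooth conic section, by Lemma~\ref{lem:curves} and Proposition~\ref{prop:cubic}. If the general point of a singular line has rank less than $2$, it is a triple point, because a quartic with a fourfold line is a union of planes.

Suppose that $\Sing(S)$ is finite. A quartic surface with only rational double points is birational to a K3-surface. So by Proposition~\ref{prop:isolated}, $S$ has a tacnode or a point of rank at most $1$. Such a point has multiplicity at least $3$. Multiplicity $4$ would make $S$ a cone over a smooth curve of genus $3$, which is not rational. This proves the first assertion.

Let $\F_1, \ldots, \F_5$ be the sets of matrices with irreducible determinant that satisfy the hypotheses of Propositions~\ref{prop:line3}, \ref{prop:line2}, \ref{prop:conic}, \ref{prop:triple} and~\ref{prop:tacnode}, respectively. A symmetroid with only the $i$th singular locus of the theorem belongs to $\F_i$. For $i = 4$, note that a triple point is isolated when there is no singular line or conic section. By the five propositions, $\F_i$ is contained in the irreducible set $(\GL_4 \times \GL_4) \cdot \N_i$ and contains a dense open subset of it. Together with Lemma~\ref{lem:transverse}, they show that a general member has only the $i$th singular locus and the stated number of nodes, all of rank $2$.

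It remains to count the webs, as points of the Grassmannian $\GG(3, 9)$. Under changes of the $y$-coordinates, the pair $(U, \Gamma)$ in Table~\ref{tab:forms} varies with
\begin{center}
    (1) a point, \quad (2) a plane, \quad (3) two skew lines, \quad (4) a plane, \quad (5) two points.
\end{center}
It thus depends on $c = 3, 3, 8, 3, 6$ parameters, respectively. A general web determines these data. Indeed, $\Lambda$ is the span of the singular points that are not nodes, and the data are (1) the common vertex of the quadrics in $\Lambda$, (2) their common plane, (3) the axes of the two pencils of planes, (4) the double plane, and (5) the base points on the singular line of $q_0$. Given $(U, \Gamma)$, we choose a $k$-dimensional subspace of $U$, and then a $4$-dimensional subspace of $V$ containing it. The dimension of the family is therefore
\begin{align*}
    c + k(\dim U - k) + (4 - k)(\dim V - 4).
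\end{align*}
In the five cases, this equals
\begin{gather*}
    3 + 8 + 10 = 21, \qquad 3 + 4 + 12 = 19, \qquad 8 + 3 + 6 = 17,
    \\
    3 + 0 + 18 = 21, \qquad 6 + 2 + 12 = 20.
\end{gather*}
The next section shows that the numbers are the same if we count surfaces instead of webs. \qed

\section{Symmetroids in the Space of Quartic Surfaces}

\noindent
The parameter counts in \cite{Hel20} are also made with webs. To pass to the $\PP^{34}$ of quartic surfaces, one needs to know that a surface comes from only finitely many webs, up to equivalence. For general symmetroids this is proved in \cite{BR20}, but our surfaces are special. We use invariant theory, in the spirit of Wall's work on nets \cite{Wal78}.

Let $\SL_4$ act on the $40$-dimensional space of matrices $A(x)$ by changing the $y$-coordinates. We need two classical facts about representations of $\SL_4$. First, if the origin lies in the orbit closure of every common zero of some homogeneous invariants, then the invariant ring is finite over the subring that they generate \cite{Hil93}. In particular, they take given values on only finitely many closed orbits. Second, a vector that has no limit at $t = 0$ under any non-trivial one-parameter subgroup has a closed orbit and a finite stabiliser \cite[Theorem~2.1]{MFK94}.

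\begin{proposition}
    \label{prop:finite}
    For an irreducible quartic form $F$, the matrices $A$ with $\det A = F$ form finitely many $\SL_4$-orbits, each of dimension $15$.
\end{proposition}

\begin{proof}
    Suppose that such an $A$ has a limit $A' = [a'_{ij}]$ under a non-trivial subgroup $y_i \mapsto t^{w_i}y_i$. Then $\det A' = F$, and $a'_{ij} = 0$ unless $w_i + w_j = 0$. The coordinates of weight $\pm w$, for a weight $w \neq 0$, give a diagonal block $\big[\begin{smallmatrix} 0 & N \\ N^T & 0 \end{smallmatrix}\big]$ of $A'$. Its determinant is zero or a non-constant square, which is impossible. So the orbit of $A$ is closed and has dimension $15$.

    It now suffices to show that the origin lies in the orbit closure of every $A \neq 0$ with $\det A = 0$. Apply \eqref{eq:schur} at a point of maximal rank $r \leqslant 3$. Then $\Sigma = 0$, so $R = 0$ and $B^TB = 0$. The vectors $B(x)v \in \C^r$ are thus isotropic, and we claim that they lie on one line. For $r = 3$, they form an isotropic subspace, as $B$ is a single column. For $r \leqslant 2$, they form an irreducible subset of a union of at most two lines. This proves the claim, so we may assume that $B$ is zero outside its first row.

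    If $r \leqslant 2$, all the $q_i$ now lie in the ideal $(y_0, y_1^2)$. Let $r = 3$. Then $\det A = 0$ means that either $B = 0$, or the binary forms $q(x)|_{y_0 = 0}$ are all singular. In the latter case they are multiples of one square, and we may again assume that all $q_i \in (y_0, y_1^2)$. The weights $(3, 1, -2, -2)$ take every quadratic form in this ideal to $0$ as $t \to 0$. If $r = 3$ and $B = 0$, the weights $(1, 1, 1, -3)$ take $A$ to $0$.
\end{proof}

\noindent
Allowing for scalars, every non-empty fibre of the map $\F_i \to \PP^{34}$, $A \mapsto [\det A]$, has dimension $16$. The general fibre of $\F_i \dashrightarrow \GG(3, 9)$ consists of the bases of a web, and it also has dimension $16$. The two images therefore have the same dimension, so the five families of surfaces have dimensions $21$, $19$, $17$, $21$ and $20$.

\begin{thebibliography}{MFK94}

\bibitem[BR20]{BR20}
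M.~Brassil and Z.~Reichstein, \emph{On the number of symmetric presentations of a determinantal hypersurface}, arXiv:2010.09900 (2020).

\bibitem[Cay69]{Cay69}
A.~Cayley, \emph{A memoir on quartic surfaces}, Proc. London Math. Soc. \textbf{3} (1869), 19--69.

\bibitem[GLS07]{GLS07}
G.-M.~Greuel, C.~Lossen and E.~Shustin, \emph{Introduction to Singularities and Deformations}, Springer, 2007.

\bibitem[Hel20]{Hel20}
M.~Hels{\o}, \emph{Rational quartic symmetroids}, Adv. Geom. \textbf{20} (2020), 71--89; arXiv:1708.04101.

\bibitem[HR21]{HR21}
M.~Hels{\o} and K.~Ranestad, \emph{Rational quartic spectrahedra}, Math. Scand. \textbf{127} (2021), 79--99.

\bibitem[Hil93]{Hil93}
D.~Hilbert, \emph{Ueber die vollen Invariantensysteme}, Math. Ann. \textbf{42} (1893), 313--373.

\bibitem[Jes16]{Jes16}
C.~M.~Jessop, \emph{Quartic Surfaces with Singular Points}, Cambridge University Press, 1916.

\bibitem[MFK94]{MFK94}
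D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric Invariant Theory}, 3rd ed., Springer, 1994.

\bibitem[Noe89]{Noe89}
M.~Noether, \emph{Ueber die rationalen Fl\"achen vierter Ordnung}, Math. Ann. \textbf{33} (1889), 546--571.

\bibitem[Pio06]{Pio06}
J.~Piontkowski, \emph{Linear symmetric determinantal hypersurfaces}, Michigan Math. J. \textbf{54} (2006), no.~1.

\bibitem[Wal78]{Wal78}
C.~T.~C.~Wall, \emph{Nets of quadrics, and theta-characteristics of singular curves}, Philos. Trans. Roy. Soc. London Ser.~A \textbf{289} (1978), 229--269.

\bibitem[Wal81]{Wal81}
C.~T.~C.~Wall, \emph{Singularities of nets of quadrics}, Compositio Math. \textbf{42} (1980/81), 187--212.

\end{thebibliography}

\end{document}
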